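\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eproof}{\hspace{\stretch{1}}$\Box$\medskip}
\newcommand{\broadcast}{{\sc Min Energy Broadcast}}
\newcommand{\mis}{{\sf cost}}
\newcommand{\sC}{{\cal C}}

\begin{document}

\title{Minimum-energy broadcast in random-grid ad-hoc networks:\\
a short proof of the lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \broadcast\ problem, the nodes of an ad-hoc network must be
given transmission ranges that let a source reach every node, and the
sum of the squared ranges is to be minimized. In a \emph{random-grid
network}, each point of a $\sqrt n\times\sqrt n$ grid is a node
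independently, with a probability that may vary from point to point but
is at least $p$. Calamoneri, Clementi, Monti, Rossi and Silvestri showed
that, if the positive ranges exceed a threshold of order
$1/(\epsilon p)$, then even covering the nodes costs more than
$(1-\epsilon)\frac n\pi$ with high probability.

We prove their theorem by one union bound, taken over the sets of grid
points that a low-cost family of disks can cover. The proof is
self-contained and takes less than a page. It holds for every grid size,
under a weaker condition on the ranges, and gives the smaller failure
probability $e^{-\epsilon pn/6}$.
\end{abstract}

\section{Introduction}

\paragraph{Range assignments and disk covers}
A node of an ad-hoc network that transmits with range $r$ reaches the
nodes within distance $r$ and spends energy $r^2$. \broadcast\ asks for
ranges of minimum total energy such that a message from a given source
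can be relayed to all other nodes. The problem is NP-hard
\cite{CCPRV01}. The heuristic of \cite{WNE00}, based on a minimum
spanning tree, has approximation ratio $6$ \cite{A05}. For complete
square grids, nearly tight bounds on the optimum are obtained in
\cite{CCDLMS08}, together with bounds for the related problem of
covering the grid by disks.

Calamoneri, Clementi, Monti, Rossi and Silvestri \cite{CCMRS08} studied
\emph{random grids}, where the point $i$ is present with probability
$p_i\in[p_{min},p_{max}]$. Their main theorem says that, with high
probability, the nodes cannot be covered at cost $(1-\epsilon)n/\pi$ by
disks whose radii exceed a suitable constant. The approximation
guarantees of their centralized and distributed algorithms both rest on
this lower bound.

Their proof, the only earlier one we know of, counts the \emph{node sets}
that have a low-cost cover, by compressing each of them into a four-part
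binary string. This count must then be turned into a probability, although
node sets of equal size need not be equally likely. To this end, the grid
is split into $t$ regions according to the values $p_i$, the number of
nodes in each region is controlled by a Chernoff bound, and the
probabilities of node sets with the same regional counts are compared.

\paragraph{Our results}
We prove the lower bound of \cite{CCMRS08} in a stronger form
(Theorem~\ref{thm::main}); the original statement is
Corollary~\ref{cor::orig}. Two observations make the proof short.

\noindent\textbf{1)} We count \emph{covered sets} instead of node sets.
For a fixed set $U$ of grid points, the probability that all nodes lie in
$U$ is just $\prod_{i\notin U}(1-p_i)$, whether or not the $p_i$ are
equal. So the encoding of the nodes, the regions, the Chernoff bound and
the comparison of probabilities all disappear, and with them the
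parameters $t$ and $p_{max}$.

\noindent\textbf{2)} We describe a disk by its center and by the
\emph{number of grid points it contains}. These numbers add up to at
most $n$, so their partial sums form a subset of $\{1,\ldots,n\}$. A
covered set is thus specified by two small subsets of $\{1,\ldots,n\}$,
and radii never have to be rounded or encoded.

The idea that a low-cost cover has few disks, and hence a short
description, is due to \cite{CCMRS08}. We also use, as that paper does,
Gauss's area estimate for the number of grid points in a disk. A union
bound over a small class of sets, each unlikely to be consistent with a
random sample, is the ``Occam's razor'' argument of learning theory
\cite{BEHW87}. The correspondence between compositions and subsets and
the binomial estimate used below are standard. No result from these
sources is assumed.

\paragraph{Paper's organization}
Section~\ref{sec::prel} fixes the model. Section~\ref{sec::low} states
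the lower bound and contains its whole proof.

\subsection{Preliminaries}\label{sec::prel}

Let $R$ be the $\sqrt n\times\sqrt n$ grid with unit spacing, and
identify its points with $1,\ldots,n$. A \emph{random set} $S\subseteq R$
contains each point $i$ independently with probability $p_i$; its
elements are the \emph{nodes}. Disks are closed, and $\log$ denotes the
logarithm to base $2$.

The cost of a family $\sC=\{D_1,\ldots,D_m\}$ of disks with radii
$r_1,\ldots,r_m$ is
\[
 \mis(\sC)=\sum_{j=1}^m r_j^2 .
\]
We call $\sC$ an \emph{$l$-cover} of $S$ if its centers belong to $S$,
its radii are at least $l$, and its union contains $S$. In a network
with at least two nodes, any feasible solution of \broadcast\ whose
positive ranges are at least $l$ gives an $l$-cover of the same cost.
It is therefore enough to bound the cost of $l$-covers.

\section{The lower bound}\label{sec::low}

\begin{definition}
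We write ${\bf Pr}[R,\epsilon,l]$ for the probability that the random set
$S$ admits an $l$-cover $\sC$ with $\mis(\sC)\le(1-\epsilon)\frac n\pi$.
\end{definition}

\begin{theorem}\label{thm::main}
Let $0<\epsilon<1$ and $0<p\le1$, and suppose that $p_i\ge p$ for all
$i\in R$. Then, for every grid size $n$ and every
\begin{equation}\label{eq::l}
 l\ \ge\ \frac{5\sqrt{1-\epsilon}}{\epsilon p},
\end{equation}
we have
\[
 {\bf Pr}[R,\epsilon,l]\ \le\ e^{-\epsilon pn/6}.
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem 2]{CCMRS08}}]\label{cor::orig}
Let $0<\delta<1$, $0<\epsilon<1$ and
$0<p_{min}\le p_i\le p_{max}<1$ for all $i\in R$. Put
\[
 t=\left\lceil\frac{100}{3}\cdot
 \frac{\log\left(\frac{1-p_{min}}{p_{min}}\,
 \frac{p_{max}}{1-p_{max}}\right)+1}{\epsilon(1-\delta)p_{min}}
 \right\rceil .
\]
If $l\ge\frac{5(1-\epsilon)^{1/6}}{\epsilon(1-\delta)p_{min}}$, then
\[
 {\bf Pr}[R,\epsilon,l]\ \le\
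 2^{-\frac1{100}(1-\delta)\epsilon p_{min}n+\log(4n)+t}
 +e^{-\frac{\delta^2}{2}p_{min}\left\lfloor\frac nt\right\rfloor+t}.
\]
\end{corollary}

\noindent The corollary is Theorem~\ref{thm::main} with $p=p_{min}$.
Indeed, its condition on $l$ implies (\ref{eq::l}), because
$(1-\epsilon)^{1/6}/(1-\delta)\ge\sqrt{1-\epsilon}$, and its first
summand alone exceeds $e^{-\epsilon pn/6}$, because $t\ge1$. The
assumption in \cite{CCMRS08} that $n$ is sufficiently large is not
needed.

\medskip
The theorem will follow from a deterministic lemma. Call a set
$U\subseteq R$ \emph{cheap} if $U=R\cap(D_1\cup\cdots\cup D_m)$ for some
$m\ge0$ disks with distinct centers in $R$, radii at least $l$, and total
cost at most $(1-\epsilon)n/\pi$. This notion does not depend on $S$.

\begin{lemma}\label{lem::cheap}
Let $\epsilon$, $p$ and $l$ be as in Theorem~\ref{thm::main}. Then
\begin{description}
\item[a)] every cheap set misses at least $2\epsilon n/3$ points of $R$;
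\item[b)] there are at most $e^{\epsilon pn/2}$ cheap sets.
\end{description}
\end{lemma}

\paragraph{Proof of Lemma \ref{lem::cheap}}
Take a cheap set $U$ and disks $D_1,\ldots,D_m$ that define it, listed
in increasing order of the indices of their centers. Let $r_j$ be the
radius of $D_j$, and let $k_j=|D_j\cap R|\ge1$. From
$\pi\sum_j r_j^2\le(1-\epsilon)n$, $r_j\ge l$ and (\ref{eq::l}) we get
\begin{equation}\label{eq::few}
 \pi\sum_j r_j\le\frac{(1-\epsilon)n}{l}\le\frac{\epsilon n}{5},
 \qquad\quad
 \pi m\le\frac{(1-\epsilon)n}{l^2}\le\frac{(\epsilon p)^2n}{25}.
\end{equation}

\noindent\textbf{a)} The axis-parallel unit squares centered at the
points of $D_j\cap R$ do not overlap, and they lie in a disk of radius
$r_j+1/\sqrt2$. Hence $k_j\le\pi(r_j+1/\sqrt2)^2$. Expanding the square
and using (\ref{eq::few}),
\begin{equation}\label{eq::size}
 |U|\le\sum_j k_j
 \le\left(1-\epsilon+\frac{\sqrt2\,\epsilon}{5}+\frac{\epsilon}{50}\right)n
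 \le\left(1-\frac{2\epsilon}{3}\right)n .
\end{equation}

\noindent\textbf{b)} Let $A$ be the set of centers, and let
\[
 B=\{k_1,\ k_1+k_2,\ \ldots,\ k_1+\cdots+k_m\}.
\]
By (\ref{eq::size}), both are $m$-element subsets of $\{1,\ldots,n\}$.
The pair $(A,B)$ determines $U$: it gives the center of each $D_j$ and
the number $k_j$, and these determine $D_j\cap R$ because concentric
disks are nested.

Put $u=\epsilon p/8<1$. Since $25\pi>64$, (\ref{eq::few}) gives
$m\le u^2n$. The number of subsets of $\{1,\ldots,n\}$ with at most
$u^2n$ elements is
\[
 \sum_{s\le u^2n}\binom ns
 \ \le\ \sum_{s=0}^n\binom ns u^{\,s-u^2n}
 \ =\ (1+u)^n\left(\frac1u\right)^{u^2n}
 \ \le\ e^{2un},
\]
as $1+u\le e^u$ and $1/u\le e^{1/u}$. So there are at most
$e^{4un}=e^{\epsilon pn/2}$ possible pairs $(A,B)$. \eproof

\paragraph{Proof of Theorem \ref{thm::main}}
Suppose that $S$ has an $l$-cover of cost at most $(1-\epsilon)n/\pi$.
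Keeping only the largest disk at each center, we see that $S$ is
contained in a cheap set. By the union bound, independence and
Lemma~\ref{lem::cheap},
\[
 {\bf Pr}[R,\epsilon,l]
 \ \le\sum_{U\ \mathrm{cheap}}\ \prod_{i\in R\setminus U}(1-p_i)
 \ \le\ e^{\epsilon pn/2}\cdot e^{-2\epsilon pn/3}
 \ =\ e^{-\epsilon pn/6}.
\]
\eproof

\end{document}
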